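\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{rem}{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\FF{\mathbb F}\def\PP{\mathbb P}\def\HH{\mathbb H}
\def\Qb{\bar{\mathbb Q}}\def\OO{{\cal O}}\def\pedo{{\cal P}}
\def\hc{{\mathsf H}}\def\p{{\mathfrak p}}
\begin{document}
\begin{center}
{\LARGE\bf Hodge cycles of cubic fourfolds with a\\[4pt]
Picard-Fuchs equation of order two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Movasati and Reiter related the Hodge cycles of one pencil of cubic fourfolds
to the values of a hypergeometric series, and asked which hypergeometric
functions arise in this way. We extend their theorem to every pencil
$x_1^3+\cdots+x_5^3-g(x)=t$ whose Picard-Fuchs equation has order two, with
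arbitrary coefficient fields and $CM$ fields. We show that exactly nine Gauss
equations, up to the usual symmetries, arise from these pencils. For arbitrary
families over the line satisfying their hypotheses, the groups which arise are
exactly the $85$ arithmetic triangle groups. All $85$ also arise from cubic
fourfolds, but not always over a rational base.
\end{abstract}
{\tiny\tableofcontents}

\section{Introduction}
Algebraic values of hypergeometric functions at algebraic points are governed
by complex multiplication. This was shown by Wolfart \cite{wo}, Cohen \cite{co}
and Shiga-Wolfart \cite{sw} by means of W\"ustholz's theorem. Explicit
evaluations can be found in \cite{ar,dflst,ya}, and Tretkoff \cite{tr} proved
an analogous criterion for K3 surfaces. Movasati and Reiter \cite{mr} connected
the subject with Hodge cycles. They showed that the Hodge cycles of the cubic
fourfolds $x_1^3+\cdots+x_5^3-x_1-x_2=t$, with coefficients in a number field
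containing $\zeta_3=e^{2\pi i/3}$, are controlled by an elliptic curve and by
$F(\frac56,\frac16,1|z)$. They asked whether the hypergeometric functions
arising in this way can be classified. Duque Franco \cite{du} later treated
other deformations of Fermat varieties. Many families of K3 surfaces with
hypergeometric periods are known \cite{dk}, and the endomorphism fields of K3
surfaces are determined in \cite{bgs}, but we know of no answer to the question.

In this article we answer it, and we extend the theorem of \cite{mr}. The
starting observation is that a Picard-Fuchs equation of order two confines the
period point to a real subspace of dimension four with definite orthogonal
complement. As in the criterion of Deligne and Mostow \cite{dm}, this makes the
monodromy arithmetic.

Let $n\geq2$ be even. By a \emph{family of order two} we mean the following.
\begin{enumerate}
\item $\{M_t\}_{t\in C}$ is a smooth projective family of $n$-dimensional
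varieties over a smooth connected algebraic curve $C$.
\item The Hodge numbers of $H^n(M_t)$ vanish for $|p-q|>2$, and
$H^{\frac n2+1,\frac n2-1}$ is a line, spanned by an algebraic section $\omega$.
\item The periods $\int_{\delta_t}\omega$ span a two dimensional space of
functions of $t$.
\end{enumerate}
The Picard-Fuchs equation is a \emph{pull-back} of the Gauss equation
\begin{equation}\label{gauss}
z(1-z)y''+(c-(a+b+1)z)y'-aby=0
\end{equation}
if its solutions are the functions $h(t)y(z(t))$, with $z(t)$ rational and
$h(t)$ algebraic. The \emph{angular parameters} of (\ref{gauss}) are $|1-c|$,
$|c-a-b|$, $|a-b|$. The setting of \cite{mr} is that of a pull-back with
$C\subset\PP^1$.

For a number field $k\subset\C$ we define the Hodge cycles as in
\cite[\S2.1]{mr}:
$$
\hc_t(k)=\Big\{\delta\in H_n(M_t,k)\ \Big|\ \int_\delta\omega=0\Big\}.
$$
Our main examples are the pencils of projective cubic fourfolds
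\begin{equation}\label{pencil}
M_t:\ f(x):=x_1^3+\cdots+x_5^3-g(x)=t,\qquad \deg g\leq2,
\end{equation}
with $\omega=\nabla\frac{dx}{df}={\rm Res}\frac{dx}{(f-t)^2}$. Write $r\sim s$
if $r/s\in\Qb^\times$. For an imaginary quadratic field $K$ with discriminant
$-d$, character $\chi$, class number $h_K$ and $w_K$ roots of unity, put
\begin{equation}\label{cs}
\theta_K=\prod_{j=1}^{d-1}\Gamma(j/d)^{w_K\chi(j)/4h_K}.
\end{equation}
After changing $h(t)$ we may assume $c\leq1$ in (\ref{gauss}), and then we put
$$
\rho=\frac{\Gamma(1-c)\Gamma(c-a)\Gamma(c-b)}{\Gamma(c)\Gamma(1-a)\Gamma(1-b)}
\quad(c<1),\qquad\rho=\pi\quad(c=1).
$$

\begin{theo}\label{main1}
Let (\ref{pencil}) be any pencil of order two with $g\in\Qb[x]$. There is an
indefinite quaternion algebra $B$ over $\Q$ such that a quotient of two
solutions of the Picard-Fuchs equation is the period point of an abelian surface
$A_t$ with multiplication by $B$. For every number field $k$ and every regular
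value $t\in\Qb$ of $f$ the following holds.
\begin{enumerate}
\item If $A_t$ is not $CM$, then $\hc_t(k)$ has codimension $2[k(\zeta_3):k]$.
\item If $A_t$ has $CM$ by the imaginary quadratic field $K$, then $\hc_t(k)$
has codimension $[kK(\zeta_3):k]$.
\item Let $K$ be an imaginary quadratic field which embeds in $B$. Then $A_t$
has $CM$ by $K$ if and only if one, or equivalently every, non-zero period
satisfies
$$\int_\delta\omega\sim\sqrt\pi\,\Gamma(\tfrac13)^3\,\theta_K.$$
If the Picard-Fuchs equation is a pull-back of (\ref{gauss}) with $c\leq1$, and
$z(t)\neq0,1,\infty$, this is also equivalent to
$F(a,b,c|z(t))\sim\theta_K/\sqrt\rho$.
\end{enumerate}
\end{theo}

For $g=x_1+x_2$ the surface $A_t$ is isogenous to the square of the elliptic
curve of \cite{mr}. Theorem 1 of \cite{mr} concerns this $g$, with
$\zeta_3\in k$, and with $K=\Q(\zeta_3)$ in the third part, where it uses two
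values of $F$. A new example is $g=x_1x_2+x_3x_4$, for which $B$ is a division
algebra. Here, for regular $t\in\Qb$, the codimension of $\hc_t(\Q)$ drops from
$4$ to $2$ if and only if $F(\frac16,\frac13,\frac56|(27t+1)^{-2})$ is
algebraic. Theorem \ref{general} below extends Theorem \ref{main1} to all
families of order two over $\Qb$ which have a $CM$ fiber.

\begin{theo}\label{main2}
Consider families of order two over $\C$ whose Picard-Fuchs equation is a
pull-back of (\ref{gauss}), and let $\Delta$ be the projective monodromy group
of (\ref{gauss}).
\begin{enumerate}
\item $\Delta$ is one of Takeuchi's $85$ arithmetic triangle groups, and only
finitely many $(a,b,c)$ occur. Each of the $85$ groups occurs for a family of
K3 surfaces with $C\subset\PP^1$.
\item Each of the $85$ groups occurs for a family of cubic fourfolds. The group
$(2,3,11)$ does not occur for cubic fourfolds with $C\subset\PP^1$.
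\item For the pencils (\ref{pencil}), the angular parameters which occur are, up
to order, exactly
$$
(\tfrac12,\tfrac13,0),\quad(\tfrac12,\tfrac16,0),\quad(\tfrac13,\tfrac13,0),
\quad(\tfrac13,0,0),\quad(\tfrac23,0,0),
$$
$$
(\tfrac12,\tfrac14,\tfrac16),\quad(\tfrac12,\tfrac16,\tfrac16),\quad
(\tfrac13,\tfrac14,\tfrac14),\quad(\tfrac13,\tfrac16,\tfrac16).
$$
\end{enumerate}
\end{theo}

We do not determine the full list of groups for cubic fourfolds over a rational
base, nor all the polynomials $g$ for which (\ref{pencil}) has order two.

Our only transcendence tool is W\"ustholz's theorem, used in the manner of
\cite{wo,sw}. A much stronger theorem on periods has just been announced in
\cite{oai} (see \cite{xi}). It could replace that tool, and Remark \ref{nocm}
explains what it adds, but none of our theorems depends on it. It does not say
which Hodge structures or differential equations occur, and this is the new
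content of the article.

The sections are arranged as follows. In \S\ref{families} we attach a quaternion
algebra to a family of order two and compute its Hodge cycles. In
\S\ref{hyper} we turn to the Gauss equation and the values of $F$. In
\S\ref{pencils} we study the pencils (\ref{pencil}) and prove Theorem
\ref{main1} and the third part of Theorem \ref{main2}. The other two parts are
completed in \S\ref{others}.

\section{Families of order two and Hodge cycles}\label{families}
Let $\pedo_t=\{\int_\delta\omega\mid\delta\in H_n(M_t,\Q)\}$. The codimension of
$\hc_t(k)$ is the dimension of the $k$-span of $\pedo_t$, so we have to describe
$\pedo_t$. A fiber is called $CM$ if the Mumford-Tate group of $H^n(M_t)$ is a
torus.

\subsection{Shimura curves}\label{shimura}
Let $L\subset\R$ be a totally real field of degree $s$, and let $B$ be a
quaternion algebra over $L$ which is split at the given real place and ramified
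at the others. Fix an embedding $B\subset M_2(\R\cap\Qb)$ and a maximal order
$\OO$. We write $B^1$ and $\OO^1$ for the groups of reduced norm one. For a
small congruence subgroup $G_1\subset\OO^1$, the quotient $X=G_1\backslash\HH$
of the upper half plane is a hyperbolic curve defined over $\Qb$ \cite{sh2}. The
non-constant holomorphic maps from an algebraic curve to $X$ are algebraic
(Picard) and finite in number (de Franchis). Hence they are defined over $\Qb$
if the curve is. We call $\tau\in\HH$ \emph{arithmetic} if its image lies in
$X(\Qb)$.

A point $\tau\in\C\setminus\R$ is \emph{special} if $u_\tau=\binom\tau1$ is an
eigenvector of an element of $B\setminus L$. The eigenvalues on $u_\tau$ of the
elements of $B$ which preserve its line form a $CM$ field $K\subset\C$,
quadratic over $L$. We call it the field of $\tau$. Special points are algebraic
numbers, and those in $\HH$ are arithmetic. By Skolem-Noether, special points
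with the same field are conjugate under $B^\times$. We shall also use:
\begin{quote}
$(*)$ If the real points of a $\Q$-torus in $B^\times/L^\times$ contain all
rotations about $\tau$, then $\tau$ is special.
\end{quote}
Indeed, a non-trivial rational point of the torus commutes with these rotations
and so fixes $\tau$.

For arithmetic $\tau$ put $\theta(\tau)=\sqrt{d\phi/d\tau}$, where $\phi$ is
algebraic over $\Qb(X)$ and is a local coordinate at $\tau$. This is well
defined up to $\sim$. Replacing $\phi$ by $\phi\circ x$ with $x\in B^\times$, we
see that its value at a special point depends only on the field $K$. We denote
this value by $\theta_K$. Proposition \ref{trans} shows that the notation agrees
with (\ref{cs}).

\subsection{The quaternion algebra of a family}
\begin{prop}\label{structure}
For a family of order two there are $L$ and $B$ as above, a constant
$\tau_0\in\C\setminus\R$, and multi-valued holomorphic functions
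$\lambda(t)\in\C^\times$ and $\tau(t)\in\HH$ such that
\begin{equation}\label{periods}
\pedo_t=\{\lambda(t)\,r\,x\,u_{\tau(t)}\mid x\in B\},\qquad r=(1,-\tau_0).
\end{equation}
The monodromy group $\bar G$ of $\tau$ is commensurable with $\OO^1/\pm1$. If
some fiber is $CM$, then $\tau_0$ is special.
\end{prop}
\begin{proof}
Trivialize $V=H^n(M_t,\Q)$ on the universal cover of $C$, and let $G$ be the
monodromy group. Choose a flat polarization $Q$ which is positive on the real
classes of type $(\frac n2,\frac n2)$. Then $Q(\omega,\bar\omega)<0$, and $Q$
has exactly two negative directions.

The values of $\omega$ span a $G$-stable plane $W\subset V_\C$. The isotropic
lines $\C\omega(t)$ fill an open subset of $\PP(W)$, so $Q|_W=0$. For general
$t$, Griffiths transversality shows that $W$ is spanned by $\omega$ and a class
of type $(\frac n2,\frac n2)$. Thus $Q(x,\bar y)$ has signature $(1,1)$ on $W$,
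and $W\cap\bar W=0$. So $W\oplus\bar W=P_\C$ for a real space $P$ of signature
$(2,2)$. The complement $P^\perp$ is positive definite, and
$G\subset U(W)\times O(P^\perp)$.

The identity component $H$ of the $\Q$-Zariski closure of $G$ is semisimple
\cite[4.2.9]{de}. In particular $\det W$ has finite monodromy. The group $H$
acts non-trivially on $W$, for otherwise a finite cover of $C$ would map
non-trivially to the disc of negative lines in $W$. Therefore
${\rm Lie}(H)_\R$ is the sum of ${\mathfrak{sl}}_2(\R)$, which acts trivially on
$P^\perp$, and a compact ideal, which acts trivially on $P$. Every $\Q$-simple
quotient of $H$ contains a discrete Zariski dense subgroup and so is not
compact. It follows that $H$ is $\Q$-simple, and that its simply connected
cover is ${\rm Res}_{L/\Q}B^1$ with $L$ and $B$ as in \S\ref{shimura}.

Let $T\subset V$ be the smallest $\Q$-subspace with $W\subset T_\C$. Then $T_\C$
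is the sum of the ${\rm Aut}(\C)$-conjugates of $W$, so it is a sum of standard
representations of the $s$ factors ${\rm SL}_2(\C)$. The one belonging to the
split place occurs exactly twice, namely in $P_\C$. By conjugation each occurs
twice. Hence $T\cong B$, with $B^1$ acting on the left, and $P=M_2(\R)$.

The left ideal $W\subset M_2(\C)$ is not real, so $W=\{ur\mid u\in\C^2\}$ with
$r=(1,-\tau_0)$ and $\tau_0\notin\R$. The invariant Hermitian form on $W$
vanishes exactly on the real lines. Thus $\omega=\lambda u_\tau r$ with $\tau$
never real. After conjugating the embedding of $B$ by ${\rm diag}(1,-1)$ if
necessary, $\tau\in\HH$. The $\Q$-linear forms on $B$ are
$y\mapsto{\rm Tr}_{L/\Q}{\rm trd}(xy)$, $x\in B$, and on $P_\C$ they become
${\rm tr}(xy)$. This gives (\ref{periods}).

A subgroup of finite index in $G$ lies in $H(\Z)$. So $\tau$ induces a
non-constant, hence algebraic, map from a finite cover of $C$ to $X$. The image
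of the fundamental group has finite index, which proves the commensurability.

Finally, $T$ is a Hodge substructure in every fiber. The vectors
$\bar u_\tau r$ and $u_\tau\bar r$ are orthogonal to $\omega$ and $\bar\omega$.
So the circle defining the Hodge structure acts on $P$ by
$y\mapsto x_1yx_2$, where $x_1$ and $x_2$ run through the rotations about $\tau$
and $\tau_0$, and it acts trivially on $P^\perp$. The Hodge group of $T$
therefore lies in the image of $B^1\times B^1$. If it is a torus, apply $(*)$ to
its second projection.
\end{proof}

\subsection{Periods of abelian varieties}
We use the following consequences of W\"ustholz's theorem \cite{ww,sw}. All
varieties and forms in this subsection are defined over $\Qb$.
\begin{enumerate}
\item[(W1)] If $A_1,\dots,A_m$ are pairwise non-isogenous simple abelian
varieties, their periods of the first kind span a $\Qb$-vector space of
dimension $\sum_i2(\dim A_i)^2/\dim_\Q{\rm End}_\Q(A_i)$.
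\item[(W2)] If the periods of a non-zero form of the first kind on a simple
abelian variety span a line over $\Qb$, then the variety is $CM$.
\end{enumerate}

\begin{lemm}\label{wronski}
Let ${\cal V}$ be a regular flat bundle of rank two on a curve dominating $X$,
both defined over $\Qb$, such that $\det{\cal V}$ has finite monodromy. Let
$\eta$ be a rational section over $\Qb$ which equals $\mu u_\tau$ in a flat
frame. There is a constant $\kappa$, depending only on ${\cal V}$ and the frame,
such that $\mu\sim\kappa\,\theta(\tau)$ at every algebraic point where $\eta$ is
finite and non-zero.
\end{lemm}
\begin{proof}
On a finite cover, $\det{\cal V}$ has a flat section defined over $\Qb$. In the
frame it is a constant $\kappa^2$. Since $\eta\wedge\nabla\eta=-\mu^2d\tau$, the
function $\kappa^{-2}\mu^2\,d\tau/d\phi$ is algebraic over $\Qb(X)$. It is
finite and non-zero at the given point.
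\end{proof}

The first part of the next proposition is a case of \cite{co,sw}, and the third
is a case of \cite{sh3}. We give the short proofs together with that of the
second.

\begin{prop}\label{trans}
Let $\tau$ be arithmetic, and let $K$ be the field of a special point
$\tau_1\in\HH$.
\begin{enumerate}
\item If $\tau\in\Qb$, then $\tau$ is special.
\item If $(\alpha\tau+\beta)\theta(\tau)\sim\theta_K$ with
$\alpha,\beta\in\Qb$, then $\tau$ is special with field $K$.
\item If $L=\Q$, then $\theta_K$ is given by (\ref{cs}).
\end{enumerate}
\end{prop}
\begin{proof}
Under right multiplication by $K$, the algebra $B$ with its reduced norm is a
Hermitian plane with special unitary group $B^1$. Its signature is $(1,1)$ at
the split place, and it is definite at the others. For $G_1$ small, Shimura's
construction \cite{sh1,sh2} gives an abelian scheme $A\to X$ over $\Qb$ with
multiplication by $K$ and $H^1(A_\tau,\Q)=B$. Let ${\cal V}$ be the part of
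$H^1$ on which $K$ acts by the inclusion $K\subset\C$. It is the standard
representation $\Qb^2$ of $B^1$, and its forms of the first kind are
$\eta_\tau=\mu u_\tau$. By Lemma \ref{wronski}, $\mu\sim\kappa\theta(\tau)$.

Suppose that $A_\tau$ has a non-zero $CM$ factor. The largest such factor is
stable under $K$. A complement has cohomology of dimension at most one over $K$,
so it is $CM$ too. Thus $A_\tau$ is $CM$, and $\tau$ is special by $(*)$. If
$\tau\in\Qb$, then (W2) provides such a factor. This proves the first part.

At $\tau_1$ the decomposition $B=K\oplus K^\perp$ gives an isogeny between
$A_{\tau_1}$ and a product $A'\times A''$ of varieties with $CM$ by $K$. The
fiber of ${\cal V}$ is spanned by $\eta_{\tau_1}$, say on $A'$, and by an
eigenform of the second kind on $A''$. Let $p'$ and $p''$ be non-zero periods of
these forms. Then $p'\sim\kappa\theta_K$ and $p'p''\sim\kappa^2$, so
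$\theta_K^2\sim p'/p''$. If $L=\Q$, Legendre's relation gives $p''\sim\pi/p'$,
and the Chowla-Selberg formula \cite{gr} gives the third part.

The hypothesis of the second part says that $(\alpha\tau+\beta)\mu\sim p'$. By
(W1), $A_\tau$ and $A'$ have a common simple factor $A_0$, so $\tau$ is special.
Suppose that its field $K_1$ differs from $K$. Then $A_\tau$ has $CM$ by the
field $KK_1$ and is isogenous to a power of $A_0$. The forms $\eta_\tau$ and
$\eta_{\tau_1}$ come from eigenforms of $A_0$, and their periods agree up to
$\sim$. By (W1) the periods of the $\dim A_0$ eigenforms of the first kind are
linearly independent, so the two eigenforms belong to the same embedding of
${\rm End}_\Q(A_0)$ in $\C$. Its image lies in $K$. Hence the $CM$ type of
$A_\tau$ is induced from $K$, which contradicts the signature $(1,1)$.
\end{proof}

The formula $\theta_K^2\sim p'/p''$ and \cite{an} show that $\theta_K$ is a
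product of rational powers of $\Gamma$-values whenever $K$ is abelian over $\Q$.

\subsection{The codimension of the space of Hodge cycles}
\begin{theo}\label{general}
Consider a family of order two, defined over $\Qb$ together with $\omega$, which
has a $CM$ fiber. Let $K_0$ be the field of $\tau_0$. There is a constant
$\gamma$ such that the following holds for all $t\in C(\Qb)$ and all number
fields $k$.
\begin{enumerate}
\item If $\tau(t)$ is not special, then $\hc_t(k)$ has codimension $2[kK_0:k]$.
\item If $\tau(t)$ is special with field $K$, then $\hc_t(k)$ has codimension
$[kK_0K:k]$.
\item Let $K$ be the field of a special point. Then $\tau(t)$ is special with
field $K$ if and only if one, or equivalently every, non-zero element of
$\pedo_t$ is $\sim\gamma\theta_K$.
\end{enumerate}
\end{theo}
\begin{proof}
The point $\tau=\tau(t)$ is arithmetic by \S\ref{shimura}. The row $r$ is a left
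eigenvector of $K_0\subset B$. So $rB\subset\Qb^2$ is a plane over $K_0$, and it
spans $\C^2$. If $\tau$ is not special, it is transcendental by Proposition
\ref{trans}. Then (\ref{periods}) gives $\pedo_t=K_0y_1+K_0y_2$ with $y_1/y_2$
transcendental, and the first part follows.

If $\tau$ is special with field $K$, then $\pedo_t\neq0$ is a vector space over
$K_0K$, and it is a quotient of $B$. If $K\neq K_0$, then $[K_0K:L]=4$, so
$\pedo_t$ is a line over $K_0K$. If $K=K_0$, some $x\in B^\times$ maps $\tau$ to
$\tau_0$. Then $rxu_\tau=0$, so $\dim_L\pedo_t<4$ and $\pedo_t$ is again a line.
This proves the second part.

The flat bundle attached to $W$ is generically spanned by $\omega$ and
$\nabla\omega$, so it is defined over $\Qb$. Lemma \ref{wronski} gives
$\lambda(t)\sim\gamma\theta(\tau)$. The non-zero periods are therefore
$\sim\gamma(\alpha\tau+\beta)\theta(\tau)$ with $\alpha,\beta\in\Qb$, and
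Proposition \ref{trans} gives the third part.
\end{proof}

\begin{rem}\label{nocm}\rm
Without a $CM$ fiber one has to decide whether $1,\tau,\tau_0,\tau\tau_0$ are
linearly dependent over $\Qb$. This is a quadratic problem in abelian periods.
For cubic fourfolds it is settled if one grants the equality between the
transcendence degree of the periods and the dimension of the Mumford-Tate group,
announced in \cite{oai}; we know this statement from the account in \cite{xi}.
Indeed, the period matrix of a smooth cubic fourfold over $\Qb$ lies on a
$\Qb$-torsor under that group \cite{and}, and the equality makes it a generic
point. A cycle with algebraic coefficients which kills $\omega$ then kills the
module generated by $\omega$. By \cite{za} this module is an eigenspace of the
endomorphism field $K'\subset\C$ of the transcendental part $T_{\rm tr}$. So the
codimension would be $[kK':k]\dim_{K'}T_{\rm tr}$.
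\end{rem}

\section{Hypergeometric functions and triangle groups}\label{hyper}
\subsection{The monodromy group}
\begin{prop}\label{triangle}
Suppose that the Picard-Fuchs equation of a family of order two is a pull-back
of (\ref{gauss}), with angular parameters $\nu_0,\nu_1,\nu_\infty$. Then
$\Delta$ is an arithmetic triangle group containing $\bar G$ with finite index,
and
\begin{equation}\label{area}
2\pi(1-\nu_0-\nu_1-\nu_\infty)\in\Z_{>0}\cdot{\rm area}(\Delta\backslash\HH).
\end{equation}
Conversely, if $\bar G$ lies in a triangle group $(e_0,e_1,e_\infty)$, then the
Picard-Fuchs equation is a pull-back of (\ref{gauss}) with $\nu_i=1/e_i$.
\end{prop}
\begin{proof}
We have $\tau(t)=D(z(t))$ for a Schwarz function $D$, that is, a quotient of two
solutions of (\ref{gauss}). Since $z(t)$ is a finite covering outside a finite
set, $\bar G$ has finite index in $\Delta$, and the branches of $D$ map onto a
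dense subset of $\HH$. So $\Delta\subset{\rm PSL}_2(\R)$, and $\Delta$ is
commensurable with $\OO^1/\pm1$.

The function $D$ induces a finite map from $\PP^1$ to the compactification of
$\Delta\backslash\HH$, and $D$ is locally biholomorphic outside $0,1,\infty$.
Each $\nu_i$ is a ramification index divided by the order of a stabilizer in
$\Delta$. In particular $\nu_i$ is rational, and it vanishes only over a cusp.
The Riemann-Hurwitz formula gives (\ref{area}).

The group $\Delta$ is generated by the local monodromies $g_0$ and $g_1$, and
none of $g_0$, $g_1$, $g_0g_1$ is hyperbolic. Their traces are thus constant on
the Teichm\"uller space of $\Delta$. These traces determine an irreducible pair
up to conjugation. So the Teichm\"uller space is a point, and $\Delta$ is a
triangle group.

For the converse, let $z(t)$ be the Hauptmodul of the triangle group evaluated
at $\tau(t)$. The two equations then have the same quotient of solutions, so
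their solutions differ by a factor $h(t)$. Its square is the quotient of the
Wronskians, which are algebraic functions.
\end{proof}

There are $85$ arithmetic triangle groups \cite{ta1}. By (\ref{area}) each
allows only finitely many $\nu_i$. This proves the first sentence of Theorem
\ref{main2}(1).

\subsection{Values at $CM$ points}
\begin{prop}\label{values}
In the situation of Proposition \ref{triangle}, let $c\leq1$, let
$z\in\Qb\setminus\{0,1\}$, and let $K$ be the field of a special point. Then
$D(z)$ is special with field $K$ if and only if
$F(a,b,c|z)\sim\theta_K/\sqrt\rho$.
\end{prop}
\begin{proof}
Put $y_1=F(a,b,c|z)$ and $\tau=D(z)$. The elements of $\Delta$ commensurate
$\OO^1$, so they have algebraic coefficients and algebraic fixed points.

Let $c<1$ and $y_2=z^{1-c}F(a-c+1,b-c+1,2-c|z)$. If $v\in\HH$ is the fixed point
of $g_0$, then $y_2/y_1=\rho'm(\tau)$, where $m(\tau)=(\tau-v)/(\tau-\bar v)$
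and $\rho'$ is a constant. Let $z$ tend to $1$. Then $\tau$ tends to a fixed
point of $g_1$, and by Gauss's formulas $y_2/y_1$ tends to
$$
\frac{\Gamma(2-c)\Gamma(c-a)\Gamma(c-b)}{\Gamma(c)\Gamma(1-a)\Gamma(1-b)}
\quad\hbox{or}\quad
\frac{\Gamma(2-c)\Gamma(a)\Gamma(b)}{\Gamma(c)\Gamma(a-c+1)\Gamma(b-c+1)},
$$
according as $c>a+b$ or $c\leq a+b$. Since (\ref{gauss}) is irreducible, none of
$a,b,c-a,c-b$ is an integer. By the reflection formula both limits are
$\sim\rho$. Hence $\rho'\sim\rho$.

If $c=1$, take $y_2=y_1\log z+\cdots$, and take a M\"obius map $m$ over $\Qb$
which sends the fixed point of $g_0$ to $\infty$. Then
$y_2/y_1=\rho'm(\tau)+{\rm const}$, and the monodromy around $0$ gives
$\rho'\sim\pi$.

In both cases $m'(\tau)=(\alpha\tau+\beta)^{-2}$, with $\alpha,\beta\in\Qb$ and
$\alpha\tau+\beta\neq0$ on $\HH$. The Wronskian of $y_1,y_2$ is a rational
multiple of $z^{-c}(1-z)^{c-a-b-1}$. By \S\ref{shimura}, $z$ is algebraic over
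$\Qb(X)$, so $\tau$ is arithmetic and $D'(z)\sim\theta(\tau)^{-2}$.
Differentiating $y_2/y_1$ we obtain
$$
F(a,b,c|z)\sim(\alpha\tau+\beta)\,\theta(\tau)/\sqrt\rho .
$$
Now apply Proposition \ref{trans}.
\end{proof}

\section{Pencils of four dimensional cubic hypersurfaces}\label{pencils}
\subsection{The Picard-Fuchs equation at infinity}
Let $f_0=\sum x_i^3$, and let $g^{(j)}$ be the part of $g$ of degree $j$. The
substitution $t=u^{-3}$, $x\mapsto x/u$ turns (\ref{pencil}) into
\begin{equation}\label{ufamily}
f_0-ug^{(2)}-u^2g^{(1)}-u^3g^{(0)}=1.
\end{equation}
The fiber at $u=0$ is the Fermat cubic, and $\omega/u$ spans $H^{3,1}$ there
too. For a cycle $\delta$ in the affine variety $f_0=t$ we have the classical
formula (see \cite[\S7]{dmos})
$$
\int_\delta\frac{x^\alpha dx}{df_0}=c_\delta(\alpha)\,
\frac{\prod_i\Gamma(\frac{\alpha_i+1}3)}{\Gamma(\frac{|\alpha|+5}3)}\,
t^{\frac{|\alpha|+2}3}.
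$$
Here $c_\delta(\alpha)\in\Q(\zeta_3)$ depends only on $\alpha$ modulo $3$, and
vanishes if some $\alpha_i\equiv2$. The linear forms
$\delta\mapsto c_\delta(1_I)$, where $1_I$ is the indicator vector of
$I\subset\{1,\dots,5\}$, are linearly independent. Expand
$$
\frac1{(f_0-g-t)^2}=\sum_{m\geq0}\frac{g^m}{m!}\,
\frac{\partial^{m+1}}{\partial t^{m+1}}\frac1{f_0-t}.
$$
For large $t$ this gives $\int_\delta\omega=\sum_Ic_\delta(1_I)y_I(t)$, where
\begin{equation}\label{series}
y_I=\sum_{m\geq0}\ \sum_{\alpha\equiv1_I}\frac{[x^\alpha]g^m}{m!}\,
\frac{\prod_i\Gamma(\frac{\alpha_i+1}3)}{\Gamma(\frac{2-j}3)}\,
t^{-\frac{1+j}3},\qquad j=3m-|\alpha|,
\end{equation}
and $[x^\alpha]$ denotes a coefficient. So the $y_I$ span the solutions of the
Picard-Fuchs equation. Since $j\equiv-|I|$ modulo $3$, we have $y_I=0$ for
$|I|=1,4$.

\begin{lemm}\label{infinity}
If (\ref{pencil}) has order two, then $L=\Q$, the point $\tau_0$ is special with
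field $\Q(\zeta_3)$, and the projective monodromy around $t=\infty$ has order
three.
\end{lemm}
\begin{proof}
By (\ref{series}) the periods of $\omega/u$ at $u=0$ lie in
$\Q(\zeta_3)\,\Gamma(\frac13)^5/\Gamma(\frac23)$. The transcendental part of
this fiber has rank two, so the fiber is $CM$ and $\tau_0$ is special. These
periods form a vector space over $K_0$. Hence $K_0=\Q(\zeta_3)$ and $L=\Q$.

After translating the $x_i$ and $t$ we have
$g=\sum_{i<l}a_{il}x_ix_l+\sum b_ix_i$. The series $y_\emptyset$ starts with
$t^{-1/3}$. If $a_{il}\neq0$, then $y_{\{i,l\}}$ starts with $t^{-2/3}$. If $g$
is linear and $b_ib_l\neq0$, then $y_{\{i,l\}}$ starts with $t^{-5/3}$. In the
remaining case $g=b_ix_i$, only $y_\emptyset$ is non-zero and the order is one.
So the eigenvalues of the monodromy at infinity are $\zeta_3$ and $\zeta_3^2$.
\end{proof}

\subsection{A bound for the area}
\begin{lemm}\label{bound}
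If (\ref{pencil}) has order two, the pull-back by $\tau$ of the hyperbolic
metric of curvature $-1$ has area at most $4\pi/3$.
\end{lemm}
\begin{proof}
For a smooth cubic form $\Phi\in\C^{56}$ in six variables, put
$\omega_\Phi={\rm Res}\,(\Omega/\Phi^2)$, where $\Omega$ is the standard form on
$\PP^5$, and $\psi=-\log|Q(\omega_\Phi,\bar\omega_\Phi)|$. This function is
plurisubharmonic \cite{gri}. We claim that it is locally bounded above on all of
$\C^{56}$.

Near a cubic with a single node the discriminant has a local equation
$\epsilon=0$. The monodromy is the reflection in the vanishing cycle $\delta$,
and $|\int_\delta\omega_\Phi|\asymp|\epsilon|^{1/2}$. On the double cover with
coordinate $\sqrt\epsilon$, the period map extends holomorphically into the
period domain \cite{gri}. The limit line is isotropic and fixed by the
reflection, so it is orthogonal to $\delta$. Choose an invariant cycle $\delta'$
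which is not orthogonal to it, and put $y=\int_{\delta'}\omega_\Phi$. Then
$\omega_\Phi/y$ extends holomorphically, with non-zero Hodge norm. So $1/y$ is
single-valued and holomorphic for $\epsilon\neq0$, and
$1/y=O(|\epsilon|^{-1/2})$. Therefore $1/y$ is bounded, and $\psi$ is bounded
above. The other singular cubics have codimension at least two. By the extension
theorems of Grauert and Remmert \cite{grre}, $\psi$ extends to a
plurisubharmonic function on $\C^{56}$. This proves the claim.

On our pencil $\psi$ is thus subharmonic in all of $\C$. By (\ref{ufamily}),
$\psi=\frac23\log|t|+O(1)$ at infinity, so its Laplacian has total mass
$4\pi/3$. At regular values
$\psi=-\log(|\lambda|^2\,{\rm Im}\,\tau)+{\rm const}$, and the Laplacian is the
hyperbolic density $|\tau'|^2/({\rm Im}\,\tau)^2$.
\end{proof}

\subsection{Some hypergeometric pencils}\label{examples}
Suppose that $g$ involves only $x_1$ and $x_2$, and let $f_1=x_1^3+x_2^3-g$. The
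same expansion for the form $dx_1\wedge dx_2/df_1$ on the plane cubic $f_1=t$
gives the series (\ref{series}) divided by $\Gamma(\frac13)^3$. So the two
Picard-Fuchs equations coincide, as shown in \cite{mr} for $g=x_1+x_2$. If the
$j$-invariant varies, then $B=M_2(\Q)$ and we may take for $\tau(t)$ the period
ratio of the plane cubic.

\medskip\noindent(a) For $g=x_1+x_2$ we get a pull-back of the equation of
$F(\frac56,\frac16,1|z)$ \cite{mr}. Its angular parameters are $(0,0,\frac23)$.

\medskip\noindent(b) For $g=x_1x_2$, also listed in \cite{mr}, the series
$y_\emptyset$ is proportional to
$t^{-1/3}F(\frac13,\frac13,\frac23|-\frac1{27t})$. The group is
$(3,\infty,\infty)$.

\medskip\noindent(c) Let $g=3x^2-12x$, where $x=x_1+x_2$. With $y=x_1-x_2$ the
plane cubic is $3xy^2+(x-4)^3=4t-64$. Its $j$-invariant satisfies
$$1728-j=1728\,(t-32)^2/t^2.$$
So $\bar G$ fixes $\sqrt{1728-j}$, and lies in the subgroup $(3,3,\infty)$ of
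index two in ${\rm PSL}_2(\Z)$.

\medskip\noindent(d) Let $g=x_1x_2+x_3x_4$. The only non-zero series are
$y_\emptyset$ and $y_{\{1,2\}}=y_{\{3,4\}}$, so the order is two. Put $w=27t$
and $\partial=d/dw$. By (\ref{series}), $y_\emptyset$ is proportional to
$$
{}_1F_1(\tfrac13;\tfrac23;\partial)^2\,w^{-1/3}
=e^{\partial}\,{}_1F_2(\tfrac13;\tfrac56,\tfrac23;\tfrac14\partial^2)\,w^{-1/3}.
$$
Here we have used Kummer's second formula and the formula for the square of a
Bessel function. Since $e^\partial$ is the shift $w\mapsto w+1$ and
$(\frac13)_{2m}=4^m(\frac16)_m(\frac23)_m$, this equals
$$
(27t+1)^{-1/3}F(\tfrac16,\tfrac13,\tfrac56|(27t+1)^{-2}).
$$
The Gauss equation has group $(3,6,6)$, and
$\rho\sim\Gamma(\frac13)^6/\pi^3\sim\theta_{\Q(\zeta_3)}^2$. The map $z(t)$ is
branched over the two vertices of order six, so $\bar G$ is generated by
elements of order three.

\subsection{Proof of Theorem \ref{main1} and of Theorem \ref{main2}(3)}
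For Theorem \ref{main1}, translate $t$ so that $0$ is a critical value. Every
smooth $M_t$ is then a fiber of (\ref{ufamily}). By Lemma \ref{infinity},
Theorem \ref{general} applies to this family with $L=\Q$ and $K_0=\Q(\zeta_3)$.
Put $A_t=\C^2/\OO u_{\tau(t)}$. This surface has $CM$ by $K$, meaning that it is
isogenous to the square of an elliptic curve with $CM$ by $K$, exactly when
$\tau(t)$ is special with field $K$. The first two parts follow.

At $u=0$ the rational Hodge cycles have codimension two, so $\tau$ is special
there with field $K_0$. Hence
$\gamma\theta_{K_0}\sim\Gamma(\frac13)^5/\Gamma(\frac23)$. Since
$\theta_{K_0}\sim\Gamma(\frac13)^3\pi^{-3/2}$, we find
$\gamma\sim\sqrt\pi\,\Gamma(\frac13)^3$. The third part now follows from Theorem
\ref{general} and Proposition \ref{values}. Note that $z(t)$ is algebraic,
because $D(z(t))$ is arithmetic. This proves Theorem \ref{main1}.

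We turn to Theorem \ref{main2}(3). By \cite{ta2} there are thirteen arithmetic
triangle groups with $L=\Q$. Four of them, namely $(2,4,\infty)$,
$(2,\infty,\infty)$, $(4,4,\infty)$ and $(\infty,\infty,\infty)$, have no
element of order three and are excluded by Lemma \ref{infinity}. The group
$(6,6,\infty)$ has area $4\pi/3$. If it occurred, the map from the $t$-line to
$\Delta\backslash\HH$ would have degree one by Lemma \ref{bound}. Every local
monodromy would then have order $1$, $6$ or $\infty$, contrary to Lemma
\ref{infinity}. The remaining eight groups are related by inclusions of index
two:
$$
(3,\infty,\infty)\subset(2,6,\infty),\qquad(3,3,\infty)\subset(2,3,\infty),
$$
$$
(3,6,6)\subset(2,6,6)\subset(2,4,6)\supset(3,4,4).
$$
In example (d), $\bar G$ is generated by elements of order three, so it lies in
every subgroup of index two of $(2,4,6)$. Thus examples (b), (c), (d) and
Proposition \ref{triangle} realize all eight groups with $\nu_i=1/e_i$.

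It remains to consider the case where some $\nu_i$ is neither $0$ nor the
inverse of an integer. Then it is $\frac23$, $\frac34$ or $\frac56$. For the
cocompact groups the other two parameters are at least $\frac16$, which
contradicts (\ref{area}). For the other groups the possibilities are
$(\frac23,0,0)$, $(\frac23,\frac16,0)$ and $(\frac56,0,0)$. The last two require
an element of order six, so $\Delta=(2,6,\infty)$, which has area $2\pi/3$. But
for them the left side of (\ref{area}) is $\pi/3$. The first possibility is
example (a).\qed

\section{Other families}\label{others}
In this section we complete the proof of Theorem \ref{main2}. Root lattices are
positive definite, $U$ is the hyperbolic plane, and $R(m)$ is the lattice $R$
with its form multiplied by $m$.

\subsection{The lattice of a triangle group}
Let $\Delta$ be an arithmetic triangle group, and let $\Delta^{(2)}$ be the
subgroup generated by the squares. Its field of automorphic functions lies in
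$\C(\sqrt z,\sqrt{1-z})$, so it has genus zero. By \cite{ta1,ta2},
$\Delta^{(2)}\subset\OO^1/\pm1$ for a maximal order $\OO$. The table in
\cite{ta2} gives the following possibilities for $s=[L:\Q]$ and for the set of
norms $q$ of the finite primes ramified in $B$:
$$
\begin{array}{c|l}
s=1&\emptyset,\ \{2,3\}\\
s=2&\{2\},\ \{3\},\ \{4\},\ \{5\},\ \{9\}\\
s=3&\emptyset,\ \{8,3\}\\
s=4&\{2\},\ \{4\},\ \{5\},\ \{9\}\\
s=5&\emptyset
\end{array}
$$
Let $T\subset B$ be a fractional left $\OO$-ideal whose reduced norm is the
inverse different of $L$. It exists because the reduced norm is surjective at
every finite place. With the form $(x,y)=-{\rm Tr}_{L/\Q}{\rm trd}(x\bar y)$, it
is an even lattice of signature $(2,4s-2)$ on which $\OO^1$ acts by isometries.

The dual lattice is $\prod{\mathfrak P}^{-1}T$, where ${\mathfrak P}$ runs
through the two-sided primes of $\OO$ above the ramified primes. So $T^*/T$ is a
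sum of lines over the fields $\OO/{\mathfrak P}=\FF_{q^2}$. The group $\OO^1$
acts on such a line through the group $\mu_{q+1}$ of elements of norm one. If
$p$ is the characteristic, then in a suitable basis the quadratic form $(x,x)/2$
on the line is
\begin{equation}\label{disc}
x\mapsto\tfrac1p{\rm Tr}_{\FF_q/\FF_p}(x^{q+1})\in\Q/\Z.
\end{equation}

Fix a special point $\tau_0$ and put
$\omega(\tau)=u_\tau(1,-\tau_0)\in M_2(\C)\subset T_\C$. This vector is
isotropic. We choose the half plane containing $\tau_0$ so that
$(\omega,\bar\omega)>0$ for $\tau\in\HH$. Consider a family over a curve
dominating $\Delta\backslash\HH$ whose period point, in some local marking, is
$\omega(\tau)$. It has order two, and $\Delta$ occurs for it by Proposition
\ref{triangle}. So it suffices to construct such families.

\subsection{K3 surfaces over the line}
\begin{lemm}\label{glue}
The lattice $T$ embeds in the K3 lattice in such a way that a subgroup of
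$\OO^1$ mapping onto $\OO^1/\pm1$ extends to a group of isometries fixing a
vector $v\in T^\perp$ with $(v,v)>0$.
\end{lemm}
\begin{proof}
For $q=2,3,4,5,8,9$ let $R_q=A_2,\ A_1^2,\ A_4,\ A_2,\ E_6,\ A_4$, respectively.
The determinant of $R_q$ is prime to $p$, and $R_q$ has an isometry whose
characteristic polynomial is the $(q+1)$-th cyclotomic polynomial. This
polynomial is irreducible modulo $p$. So the $p$-part $p^{-1}R_q/R_q$ of the
discriminant group of $R_q(-p)$ is a line over $\FF_{q^2}$, with a
non-degenerate $\mu_{q+1}$-invariant quadratic form. Write this form as a
combination of monomials $x^{p^i+p^j}$. Invariance leaves only the conjugates of
$x^{q+1}$. Since the norm $\FF_{q^2}\to\FF_q$ is onto, the form is the negative
of (\ref{disc}) in a suitable basis.

We can therefore glue $T$ equivariantly to the lattices $R_q(-p)$ along all of
$T^*/T$ \cite{ni}. We obtain an even lattice $T'$ of signature $(2,m)$,
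$m\leq18$, with an action of $\OO^1$. Its discriminant group is the sum of the
prime-to-$p$ parts of those of the $R_q(-p)$.

Suppose first that $q=3$ does not occur. Then $T'^*/T'$ is cyclic of order $1$,
$3$ or $5$. Its number of generators is less than $22-{\rm rk}\,T'$, so $T'$
embeds primitively in the K3 lattice \cite[Corollary 1.12.3]{ni}. Take the
subgroup of $\OO^1$ consisting of the elements whose image in $\mu_{q+1}$ has
odd order. It maps onto $\OO^1/\pm1$ and acts trivially on $T'^*/T'$. So it
extends by the identity on the complement of $T'$, which contains a positive
vector.

In the three remaining cases we list the squares, modulo $2\Z$, of orthogonal
generators of $T'^*/T'$, and an even lattice $N$ with the opposite discriminant
form:
$$
\begin{array}{c|c|c}
s=2&\frac12,\ \frac12&U\oplus(E_8\oplus A_1^2)(-1)\\[3pt]
s=1&\frac12,\ \frac12,\ \frac23&U\oplus(E_8\oplus A_1^2\oplus A_2)(-1)\\[3pt]
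s=3&\frac12,\ \frac12,\ -\frac23&\langle6\rangle\oplus\langle-2\rangle
\end{array}
$$
Gluing $T'$ and $N$ gives an even unimodular lattice of signature $(3,19)$. The
factor $\mu_3$ or $\mu_9$ acts trivially on $T'^*/T'$, and we let it act
trivially on $N$. A generator of $\mu_4$ interchanges the first two generators
of $T'^*/T'$. For $s=1,2$ we let it interchange the two summands $A_1$ of $N$,
and we take $v\in U$.

For $s=3$, let $e,e'$ be the given basis of $N$. We let the generator act by the
involution
$$e\mapsto2e+3e',\qquad e'\mapsto-e-2e'.$$
It fixes $v=e+e'$, which has square $4$. Modulo $N$ it interchanges $e/2$ and
$e'/2$, and changes the sign of $e/3$. To match this sign we let the generator
also act by $-1$ on $E_6(-2)$. This does not affect the first gluing, where the
relevant group is killed by $2$.
\end{proof}

Take $v$ primitive. The map $\tau\mapsto\omega(\tau)$ induces a morphism
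\cite{bo} from the rational curve $\Delta^{(2)}\backslash\HH$ to the period space
of K3 surfaces of degree $(v,v)$. This space is the coarse moduli space of
polarized K3 surfaces with at most rational double points \cite{hu}.

The generic point of the curve thus gives a polarized surface $S$ over
$\overline{\C(t)}$ which is isomorphic to all its conjugates over $\C(t)$. Its
semilinear automorphisms form an extension of the absolute Galois group of
$\C(t)$ by a finite group. This Galois group has cohomological dimension one, so
the extension splits \cite{se}, and $S$ descends to $\C(t)$. Its minimal
resolution spreads out to a smooth projective family over an open subset of
$\PP^1$. This completes the proof of Theorem \ref{main2}(1).

\subsection{Cubic fourfolds over a curve}
The primitive cohomology lattice of a cubic fourfold is
$\Lambda=A_2\oplus U^2\oplus E_8^2$, of signature $(20,2)$. The period map
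embeds the moduli space of smooth cubic fourfolds as a Zariski open subset of an
arithmetic quotient of the period domain of $\Lambda$ \cite{vo,ha}.

If $s\leq4$, then $T(-1)_\Q$ embeds in $\Lambda_\Q$ by the Hasse-Minkowski
theory, because the signatures allow it and the codimension is at least three
(compare \cite{bgs}). If $s=5$, then $T(-1)$ is even and unimodular of signature
$(18,2)$. So it is $U^2\oplus E_8^2$ and again embeds.

The rational points of ${\rm SO}(\Lambda)$ are dense in the real points. We can
therefore move the embedding so that the disc $\omega(\HH)$ meets the set of
periods of smooth cubics. A sufficiently small subgroup $G_1$ of finite index in
$\OO^1$ maps into $\Delta$ and, extended by the identity on $T^\perp$, into the
arithmetic group. So $G_1\backslash\HH$ maps algebraically to the arithmetic
quotient \cite{bo}, and a non-empty open subset of it maps to the moduli space.
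A curve dominating this subset lifts to the space of smooth cubic forms. This is
the required family.

\subsection{The group $(2,3,11)$}
Here $L=\Q(\cos\frac\pi{11})$, $s=5$, no finite prime ramifies in $B$, and
$\Delta=\OO^1/\pm1$ \cite{ta2}. Suppose that a family of cubic fourfolds over
$C\subset\PP^1$ has $\bar G\subset\Delta$. Then $\bar G\backslash\HH$ has genus
zero.

The space $T$ in the proof of Proposition \ref{structure} has dimension $20$.
Let $T_\Z=T\cap\Lambda$. Its complement $S$ in $\Lambda$ is a positive definite
lattice of rank two consisting of Hodge classes. If $T_\Z$ were unimodular, $S$
would be $A_2$. But a smooth cubic fourfold has no Hodge class of square $2$ in
$\Lambda$ \cite[\S4]{vo}. So some prime $p$ divides the order of $T_\Z^*/T_\Z$.
Since $H^4(M_t,\Z)$ is unimodular and $G$ fixes the square of the hyperplane
class, $G$ acts on $T_\Z^*/T_\Z$ through $O(S)$. This group is cyclic or
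dihedral, so the second commutator subgroup $G''$ acts trivially.

Let $\tilde G\subset\OO^1$ be the preimage of $\bar G$. Each element of $G$ acts
on $W$ as a scalar times an element of $\tilde G$, and a rational endomorphism
of $T$ is determined by its restriction to $W$. Hence $G''$ acts on $T=B$ as
$\tilde G''$. By the Brauer-Nesbitt theorem, $\OO/p\OO$ has a trivial
composition factor under $\tilde G''$. So there is a prime $\p\mid p$ of $L$, of
norm $q$, such that the image of $\tilde G''$ in ${\rm SL}_2(\FF_q)$ is
unipotent. If this image is non-trivial, the image of $\tilde G$ lies in a Borel
subgroup. Otherwise the image of $\tilde G$ is metabelian, and by Dickson's
classification it lies in a Borel subgroup or in the normalizer of a Cartan
subgroup.

The map $\OO^1\to{\rm SL}_2(\FF_q)$ is onto by strong approximation. So one of
these subgroups defines a connected cover of $\Delta\backslash\HH$ of genus
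zero. Let $d$ be its degree, and let $n_l$ be the number of sheets fixed by the
generator of order $l$. The Riemann-Hurwitz formula reads
\begin{equation}\label{rh}
-2=\frac{5d}{66}-\frac{n_2}2-\frac{2n_3}3-\frac{10n_{11}}{11}.
\end{equation}
We have $q=11$ or $q\equiv\pm1$ modulo $11$. So $q=11$, $q=23$ or $q\geq32$.

For a Borel subgroup the sheets are the points of $\PP^1(\FF_q)$, so $d=q+1$ and
$n_l\leq2$. If $q\geq32$, the right side of (\ref{rh}) is at least
$\frac52-\frac{137}{33}>-2$. If $q=11$ or $23$, then $q\equiv-1$ modulo $12$, so
$n_2=n_3=0$ and the right side exceeds $-\frac{20}{11}$.

For the normalizer of a Cartan subgroup the sheets are the pairs of rational
points of $\PP^1$, or the pairs of conjugate quadratic points. So
$d\geq q(q-1)/2$. A non-trivial element of odd order fixes at most one pair, and
an involution fixes at most $(q+3)/2$ pairs. The right side of (\ref{rh}) is at
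least
$$
\frac{5q(q-1)}{132}-\frac{q+3}4-\frac23-\frac{10}{11},
$$
which exceeds $-1$ for $q\geq11$. Both cases contradict (\ref{rh}), and Theorem
\ref{main2}(2) is proved.\qed

\end{document}
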